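\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0em}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{Div}

\title{\textbf{Compensated compactness in $\mathscr M$, $L^1$ and $\mathscr H^1$:\\ a proof from one inequality}}
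\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a homogeneous differential operator of constant rank and let $F$ be an $s$-homogeneous $\A$-quasiaffine function. Guerra, Rai\c{t}\u{a} and Schrecker gave conditions on $v_j$ and $\A v_j$, on the Zygmund scale, under which $F(v_j)$ converges weakly-$*$ as measures, converges weakly in $L^1$, or is bounded in the local Hardy space. We give a short proof of their theorem in full generality. Each conclusion is derived from the inequality
$$\Big|\int_{\mathbb T^n}F(f)\dif x\Big|\le C\|\Pi f\|_{p}\,\|f\|_{q}^{s-1},\qquad \frac1p+\frac{s-1}{q}=1,$$
where $I-\Pi$ is the projection onto $\A$-free fields of mean zero. This inequality follows at once from the definition of quasiaffinity and the $L^q$-boundedness of $\Pi$. The proof needs no potentials, classification of null Lagrangians, lower semicontinuity theorem, biting lemma or Lipschitz truncation.
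\end{abstract}

\tableofcontents

\section{Introduction}

Nonlinear functions do not commute with weak limits, because a weakly convergent sequence may oscillate or concentrate. The theory of Murat and Tartar \cite{Murat,Tartar} identifies the exceptions that appear when the sequence obeys a linear differential constraint, the basic ones being Jacobian minors and the div-curl product. These quantities are also more regular than their growth suggests: following M\"uller's work on non-negative Jacobians \cite{Muller}, Coifman--Lions--Meyer--Semmes \cite{CLMS} placed them in the Hardy space $\mathscr H^1$, and Guerra--Rai\c{t}\u{a} \cite{GR} extended this to constraints of constant rank. In another direction, Conti--Dolzmann--M\"uller \cite{CDM} showed that the div-curl lemma only needs compactness of the constraints in $W^{-1,1}$ if the products are equi-integrable. Both lines of work meet in the main theorem of Guerra--Rai\c{t}\u{a}--Schrecker \cite{GRS}, which is the subject of this note.

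To state it, let $\V,\W$ be finite-dimensional Euclidean spaces and let
$$\A=\sum_{|\gamma|=l}A_\gamma\partial^\gamma,\qquad \A(\xi)=\sum_{|\gamma|=l}A_\gamma\xi^\gamma,\qquad A_\gamma\in\mathrm{Lin}(\V,\W).$$
Throughout, $\A$ has \textbf{constant rank}, meaning that the rank of $\A(\xi)$ is the same for all $\xi\in\R^n\setminus\{0\}$, and the \textbf{wave cone} $\bigcup_{\xi\ne0}\ker\A(\xi)$ spans $\V$. A locally bounded measurable $F\colon\V\to\R$ is \textbf{$\A$-quasiaffine} if
\begin{equation}\label{eq:qa}
\fint_{\mathbb T^n}F(z+h(x))\dif x=F(z)
\end{equation}
whenever $z\in\V$ and $h\in C^\infty(\mathbb T^n,\V)$ has mean zero and satisfies $\A h=0$.

\begin{bigthm}[{\cite[Theorem A]{GRS}}]\label{thm:main}
Let $F$ be $\A$-quasiaffine and homogeneous of degree $s\ge2$. Let $\alpha\ge0$, and let $Y=L^r\log^\beta L$, where $r\ge1$, $\beta\in\R$ and $Y_\loc\subseteq L^1_\loc$. Suppose that
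$$v_j\weakto v\ \text{ in }L^s\log^\alpha L_\loc(\R^n,\V),\qquad \A v_j\to\A v\ \text{ in }W^{-l}_\loc Y(\R^n,\W).$$
\begin{enumerate}
\item\label{it:M} If $Y_\loc\subseteq L^s_\loc$, then $F(v_j)\wstar F(v)$ in $\mathscr M_\loc(\R^n)$.
\item\label{it:L} If $\alpha>0$, or more generally if $(F(v_j))_j$ is locally equi-integrable, then $F(v_j)\weakto F(v)$ in $L^1_\loc(\R^n)$.
\item\label{it:H} If $\alpha\ge1$ or $Y_\loc\subseteq L^s\log^sL_\loc$, then $(F(v_j))_j$ is bounded in $\mathscr H^1_\loc(\R^n)$.
\end{enumerate}
\end{bigthm}

\subsection{Earlier proofs}

The proof in \cite{GRS} draws on different machinery for each part. Part \ref{it:M}, which goes back to Murat \cite{Murat} for first order systems, is taken from \cite{GR}, where it follows from a lower semicontinuity theorem for signed integrands. Part \ref{it:L} is reduced to \ref{it:M}, as in \cite{CDM}, by the biting lemma and a higher order Lipschitz truncation built on Whitney's extension theorem. Part \ref{it:H} rests on the Hardy bound of \cite{GR} for $\A$-free fields. For that bound one represents the field by a potential \cite{Raita}, writes $F$ as a combination of minors using the classification of Ball--Currie--Olver \cite{BCO}, and exploits the div-curl structure of each minor. The two other proofs of \ref{it:M} in \cite[\S6]{GRS} also use potentials.

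\subsection{The present argument}

We never determine the structure of $F$, beyond the fact that it is a polynomial. Instead we move the test function inside the nonlinearity:
$$\int\phi^sF(v)\dif x=\int F(\phi v)\dif x.$$
By \eqref{eq:qa}, the right-hand side is controlled by the distance from $\phi v$ to the periodic $\A$-free fields of mean zero. This distance may be measured in any $L^p$ with $1<p<\infty$, and the three parts of Theorem~\ref{thm:main} correspond to three choices of $p$. Taking $p=s$ gives \ref{it:M}. Taking $p<s$, after discarding the large values of the field, gives \ref{it:L}. Taking $p>s$ and rescaling gives the maximal function bound behind \ref{it:H}. Apart from the theorems of Sobolev, Rellich and Dunford--Pettis, the analytic input consists of the classical maximal and multiplier theorems, stated in \S\ref{sec:prelim}. No result of \cite{GRS} is used.

Several individual steps have precedents. Null Lagrangians were estimated through Hodge projections by Iwaniec--Sbordone \cite{IS} and Iwaniec--Lutoborski \cite{IL}. The periodic projection and its combination with truncation are due to Fonseca--M\"uller \cite{FM}, and absorbing a cut-off into $F$ is how Tartar localises quadratic forms \cite{Tartar}. Weak type estimates are used to obtain convergence in measure in \cite{DPR}, and choosing a truncation level by averaging is familiar from \cite{DMS}. We remove a small set and subtract the weak limit as in \cite{CDM}. The pointwise bound in Proposition~\ref{prop:free} is of the type introduced in \cite{CLMS}, and the passage from exact to perturbed constraints through an $L\log L$ error follows \cite{GRS}. Our contribution is to show that, with these devices, \eqref{eq:qa} alone yields the whole theorem.

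The note is arranged as follows. In \S\ref{sec:prelim} we fix notation and prove the basic inequality. It is applied to weakly null sequences in \S\ref{sec:weak} and to maximal functions in \S\ref{sec:hardy}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}. We do not revisit the counterexamples of \cite{GRS}, its Orlicz refinement, or its results on distributional null Lagrangians.

\section{Function spaces and the basic inequality}\label{sec:prelim}

All cubes are open, with sides parallel to the axes. Once a cube $Q$ is fixed, $\|\cdot\|_p$ denotes the norm of $L^p(Q)$. Constants $C$ may depend on $\A$, the integrand, the exponents, the cubes and the cut-off functions, and on uniform bounds for the sequence under consideration.

\subsection{Zygmund and Hardy spaces}

The \textbf{Zygmund space} $Y(Q)=L^r\log^\beta L(Q)$ is the Orlicz space of those $f$ for which $\int_Q|f|^r\log^\beta(e+|f|)\dif x$ is finite. A set is bounded in $Y(Q)$ exactly when these integrals are bounded, and inclusions between such spaces are continuous. For a family $g=(g_\gamma)_{|\gamma|\le l}$ of $\W$-valued functions we set
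$$\Div g\equiv\sum_{|\gamma|\le l}\partial^\gamma g_\gamma,\qquad W^{-l}Y(Q)\equiv\{\Div g:g\in Y(Q)\},$$
with the quotient norm, and we abbreviate $W^{-l,p}=W^{-l}L^p$. The subscript ``loc'' means ``on every cube''.

\begin{rmk}
One may also norm $W^{-l,1}$ by duality with $W^{l,\infty}_0$, as in \cite{CDM}. This gives the same hypothesis in Theorem~\ref{thm:main}. Indeed, if $u\in L^1(Q)$ and $\A u$ has dual norm $\delta$, then by Hahn--Banach $\A u=\Div\mu$ for a family of measures of mass at most $C\delta$. For a mollifier $\rho_\varepsilon$ we have $\A u=\Div(\mu*\rho_\varepsilon)+\A(u-u*\rho_\varepsilon)$ on any smaller cube. Letting $\varepsilon\to0$, the quotient norm of $\A u$ there is at most $C\delta$.
\end{rmk}

Fix any $\psi\in C_c^\infty(\R^n)$ with $\int\psi\ne0$, and a cube $Q_0$ centred at the origin which contains its support. Put
$$\mathcal M_\loc f\equiv\sup_{0<t<1}|\psi_t*f|,\qquad\psi_t\equiv t^{-n}\psi(\cdot/t).$$
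A sequence $(f_j)_j$ is bounded in the \textbf{local Hardy space} $\mathscr H^1_\loc$ if $(\mathcal M_\loc f_j)_j$ is bounded in $L^1_\loc$. Clearly $\mathcal M_\loc f\le CMf$, where $M$ is the Hardy--Littlewood maximal operator. We use the maximal theorem in the form \cite[Chapter I, \S1.3 and \S5.2]{Stein}
\begin{equation}\label{eq:max}
\begin{aligned}
\|Mf\|_{L^p(\R^n)}&\le C\|f\|_{L^p(\R^n)}\qquad(1<p<\infty),\\
\int_QMf\dif x&\le C+C\int_{\R^n}|f|\log(e+|f|)\dif x.
\end{aligned}
\end{equation}

\subsection{The projection and its localisation}

We identify a cube $Q$ of side $L$ with the torus $\R^n/L\Z^n$. By scaling, \eqref{eq:qa} holds on this torus too. For smooth periodic $f$ let
$$T_mf(x)\equiv\sum_{0\ne\xi\in(2\pi/L)\Z^n}m(\xi)\hat f(\xi)e^{i\xi\cdot x}.$$

\begin{thm}\label{thm:HM}
Let $m$ be matrix-valued, smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $d\le0$. Then $T_m$ extends to a bounded operator on $L^p(Q)$ for $1<p<\infty$, and from $L^1(Q)$ to $L^{1,\infty}(Q)$.
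\end{thm}

This is the periodic H\"ormander--Mihlin theorem: cut $m$ off near the origin and see \cite[Theorems 6.2.7 and 4.3.7]{Grafakos}, with \cite{Woz} for the transference of the weak type bound. If $d\le-1$, it also applies to $\xi_im(\xi)$, so that $T_m\colon L^p\to W^{1,p}$ is bounded.

Because the rank is constant, the Moore--Penrose inverse $\A^\dagger(\xi)$ of $\A(\xi)$ is smooth for $\xi\neq0$. It is homogeneous of degree $-l$, and the real, even symbol $\A^\dagger(\xi)\A(\xi)$ is the orthogonal projection onto $(\ker\A(\xi))^\perp$. Hence
$$\Pi f\equiv\fint_Qf\dif x+T_{\A^\dagger\A}f$$
is bounded on $L^p(Q,\V)$ for $1<p<\infty$ and preserves smooth periodic fields, and $f-\Pi f$ is $\A$-free with mean zero.

\begin{lemma}\label{lem:loc}
For each $\phi\in C_c^\infty(Q)$ there are linear operators $S$ and $K$ such that
$$\Pi(\phi u)=Sg+Ku\qquad\text{whenever }u\in L^s(Q),\ g\in L^1(Q),\ \A u=\Div g\text{ in }Q,$$
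and $S\colon L^1\to L^{1,\infty}$, $S\colon L^p\to L^p$, $K\colon L^p\to W^{1,p}$ are bounded for all $1<p<\infty$.
\end{lemma}

\begin{proof}
Multiply $\A u=\Div g$ by $\phi$, and on both sides move the derivatives outside with the Leibniz rule
$\phi\,\partial^\gamma f=\sum_{\mu\le\gamma}(-1)^{|\mu|}\binom\gamma\mu\partial^{\gamma-\mu}(f\,\partial^\mu\phi)$. The result is
\begin{equation}\label{eq:leibniz}
\A(\phi u)=\sum_{|\gamma|\le l}\partial^\gamma(a_\gamma g)+\sum_{|\gamma|<l}\partial^\gamma(b_\gamma u),
\end{equation}
with matrices $a_\gamma,b_\gamma\in C_c^\infty(Q)$ that depend only on $\phi$ and $\A$. All terms have compact support in $Q$, so \eqref{eq:leibniz} holds on the torus. Let $T_\gamma$ be the multiplier with symbol $i^{-l}(i\xi)^\gamma\A^\dagger(\xi)$, of degree $|\gamma|-l$. Multiplying the Fourier coefficients in \eqref{eq:leibniz} by $i^{-l}\A^\dagger(\xi)$ gives the asserted identity, with
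$$Sg\equiv\sum_{|\gamma|\le l}T_\gamma(a_\gamma g),\qquad Ku\equiv\fint_Q\phi u\dif x+\sum_{|\gamma|<l}T_\gamma(b_\gamma u).$$
(As $g$ is only integrable, one first mollifies \eqref{eq:leibniz} and then passes to the limit in measure.) The bounds follow from Theorem~\ref{thm:HM}.
\end{proof}

\subsection{Quasiaffine functions}

The next fact is classical \cite{Murat,Tartar}, see also \cite{Schiffer}; we recall the usual proof.

\begin{lemma}\label{lem:poly}
An $\A$-quasiaffine function $F$ is a polynomial, and all its partial derivatives are $\A$-quasiaffine.
\end{lemma}

\begin{proof}
Let $\xi\in\Z^n\setminus\{0\}$, $y\in\ker\A(\xi)$ and $0<\tau<1$. Let $\theta$ be $1$-periodic, equal to $1-\tau$ on $(0,\tau)$ and to $-\tau$ on $(\tau,1)$. Its mollifications $\theta_\varepsilon$ differ from it on a vanishing fraction of the period, so \eqref{eq:qa} with $h(x)=\theta_\varepsilon(\xi\cdot x)y$ gives in the limit
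$$F(z)=\tau F(z+(1-\tau)y)+(1-\tau)F(z-\tau y).$$
Thus $F$ is affine along every such $y$. These vectors span $\V$, since rational directions are dense and $\ker\A(\xi)$ is continuous in $\xi$. In a basis formed from them, $F$ is affine in each coordinate and so is a polynomial. Now differentiate \eqref{eq:qa} in $z$.
\end{proof}

From now on $F$ is as in Theorem~\ref{thm:main}. We may assume $F\not\equiv0$, so that $s$ is an integer. The letter $G$ denotes any $\A$-quasiaffine polynomial which is homogeneous of degree $k\in\{1,\dots,s\}$.

\begin{prop}\label{prop:key}
Let $p,q\in(1,\infty)$ satisfy $\frac1p+\frac{s-1}q=1$. For all $f\in L^s\cap L^q(Q,\V)$,
\begin{equation}\label{eq:key}
\Big|\int_QG(f)\dif x\Big|\le C\|\Pi f\|_p\,\|f\|_q^{k-1}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:qa} with $z=0$, we have $\int_QG(f-\Pi f)\dif x=0$ for smooth periodic $f$, and hence for $f\in L^s$ by density. Moreover,
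$$|G(f)-G(f-\Pi f)|\le C|\Pi f|\,(|f|+|\Pi f|)^{k-1}.$$
Integrate, and use H\"older's inequality and $\|\Pi f\|_q\le C\|f\|_q$.
\end{proof}

Since $G(\phi u)=\phi^kG(u)$, inequality \eqref{eq:key} controls $G(u)$ against $k$-th powers of test functions. This is no restriction, because each $\zeta\in C_c^\infty(Q)$ is a difference of two such powers: if $\eta\in C_c^\infty(Q)$ equals $1$ on the support of $\zeta$ and $c>\|\zeta\|_\infty$, then
\begin{equation}\label{eq:powers}
\zeta=\big(\eta\,(c+\zeta)^{1/k}\big)^k-\big(\eta\,c^{1/k}\big)^k.
\end{equation}

\section{Weakly null sequences: convergence in $\mathscr M$ and $L^1$}\label{sec:weak}

\begin{thm}\label{thm:null}
Suppose that $u_j\weakto0$ in $L^s(Q,\V)$ and $\A u_j\to0$ in $W^{-l,1}(Q,\W)$.
\begin{enumerate}
\item\label{it:nullM} If $\A u_j\to0$ in $W^{-l,s}(Q,\W)$, then $G(u_j)\wstar0$ in $\mathscr M(Q)$.
\item\label{it:nullL} If $(G(u_j))_j$ is equi-integrable, then $G(u_j)\weakto0$ in $L^1(Q)$.
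\end{enumerate}
\end{thm}

\begin{proof}
The sequence $G(u_j)$ is bounded in $L^1(Q)$, and in case \ref{it:nullL} it is weakly precompact by the Dunford--Pettis theorem. So it suffices to prove convergence in distributions. By \eqref{eq:powers}, we need only show that
$$\int_QG(f_j)\dif x\to0,\qquad\text{where }f_j\equiv\phi u_j\text{ and }\phi\in C_c^\infty(Q).$$
Write $\A u_j=\Div g_j$, with $g_j\to0$ in $L^s$ in case \ref{it:nullM} and in $L^1$ in case \ref{it:nullL}. Lemma~\ref{lem:loc} gives $\Pi f_j=Sg_j+Ku_j$, and $Ku_j\to0$ in $L^s$ by Rellich's theorem.

In case \ref{it:nullM} we get $\|\Pi f_j\|_s\to0$, and \eqref{eq:key} with $p=q=s$ concludes the proof.

In case \ref{it:nullL}, the weak type bound for $S$ shows that $\Pi f_j\to0$ in measure. Fix exponents $1<p<s<q$ with $\frac1p+\frac{s-1}q=1$. As $\Pi f_j$ is bounded in $L^s$, we have $\|\Pi f_j\|_p\to0$. For $\lambda\ge1$, the truncation $f_j^\lambda\equiv f_j\one_{\{|f_j|\le\lambda\}}$ satisfies $\|f_j^\lambda\|_q^q\le C\lambda^{q-s}$. Therefore
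$$\|f_j^\lambda\|_q^{k-1}\le C\lambda^{(s-1)(1-s/q)}=C\lambda^{s/p-1},\qquad
\|\Pi f_j^\lambda\|_p\le\|\Pi f_j\|_p+C\|f_j-f_j^\lambda\|_p.$$
Applying \eqref{eq:key} to $f_j^\lambda$, we obtain
\begin{equation}\label{eq:trunc}
\Big|\int_QG(f_j)\dif x\Big|\le\int_{\{|f_j|>\lambda\}}|G(f_j)|\dif x+C\lambda^{s/p-1}\|\Pi f_j\|_p+CE_j(\lambda)^{1/p},
\end{equation}
where $E_j(\lambda)\equiv\lambda^{s-p}\int_{\{|f_j|>\lambda\}}|f_j|^p\dif x$. By Fubini's theorem,
$$\int_0^\infty E_j(\lambda)\frac{\mathrm d\lambda}\lambda=\frac{\|f_j\|_s^s}{s-p}\le C.$$
So, given $N\ge2$, there are levels $\lambda_j\in[N,N^2]$ with $E_j(\lambda_j)\le C/\log N$. Using them in \eqref{eq:trunc} gives
$$\limsup_{j\to\infty}\Big|\int_QG(f_j)\dif x\Big|\le\sup_j\int_{\{|f_j|>N\}}|G(f_j)|\dif x+C(\log N)^{-1/p}.$$
The right-hand side tends to zero as $N\to\infty$, because $G(f_j)=\phi^kG(u_j)$ is equi-integrable and $|\{|f_j|>N\}|\le CN^{-s}$.
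\end{proof}

\section{Maximal function bounds and $\mathscr H^1$}\label{sec:hardy}

In this section we fix $q$ with $\max\{s-1,\frac{ns}{n+1}\}<q<s$ and define $p\in(s,\infty)$ by $\frac1p+\frac{s-1}q=1$. Then $\frac1q-\frac1p=\frac sq-1<\frac1n$, so $W^{1,q}(Q_0)$ embeds into $L^p(Q_0)$. We begin with exact constraints.

\begin{prop}\label{prop:free}
Let $h\in L^s(\R^n,\V)$ satisfy $\A h=0$ in $x+tQ_0$. Then, with $C$ independent of $h$, $x$ and $t$,
$$|\psi_t*F(h)(x)|\le C\,M(|h|^q)(x)^{s/q}.$$
\end{prop}

\begin{proof}
The field $u(y)\equiv h(x-ty)$ is $\A$-free in $Q_0$, and $\psi_t*F(h)(x)=\int_{Q_0}\psi F(u)\dif y$. By \eqref{eq:powers} we may replace $\psi$ by $\phi^s$, for a fixed $\phi\in C_c^\infty(Q_0)$. On the cube $Q_0$, Lemma~\ref{lem:loc} with $g=0$ gives $\Pi(\phi u)=Ku$, and $\|Ku\|_p\le C\|u\|_q$ by the Sobolev embedding. Hence, by \eqref{eq:key},
\[\Big|\int_{Q_0}\phi^sF(u)\dif y\Big|\le C\|Ku\|_p\|u\|_q^{s-1}\le C\|u\|_q^s\le C\Big(\fint_{x+tQ_0}|h|^q\dif y\Big)^{s/q}.\qedhere\]
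\end{proof}

For perturbed constraints we need a standard instance of Marcinkiewicz--Zygmund interpolation, which we prove for completeness.

\begin{lemma}\label{lem:zyg}
Let $\Phi(t)\equiv t^s\log^s(e+t)$. The operator $S$ of Lemma~\ref{lem:loc} satisfies $\int_Q\Phi(|Sg|)\dif x\le C\int_Q\Phi(|g|)\dif x$.
\end{lemma}

\begin{proof}
Split $g$ at height $\lambda$. The weak type bound for the large part and the $L^{3s}$ bound for the small part give
$$|\{|Sg|>\lambda\}|\le C\int_Q\min\big\{|g|/\lambda,\,(|g|/\lambda)^{3s}\big\}\dif x.$$
Integrate against $\Phi'(\lambda)\le2s\Phi(\lambda)/\lambda$ and substitute $\lambda=t|g(x)|$. Since $\Phi(t|g|)\le\max\{t^s,t^{2s}\}\Phi(|g|)$, we get
\[\int_Q\Phi(|Sg|)\dif x\le C\Big(\int_0^1t^{s-2}\dif t+\int_1^\infty t^{-s-1}\dif t\Big)\int_Q\Phi(|g|)\dif x.\qedhere\]
\end{proof}

\begin{thm}\label{thm:hardy}
Let $Q',Q$ be cubes with $Q'+Q_0\Subset Q$. If $v\in L^s(Q,\V)$ and $\A v\in W^{-l}L^s\log^sL(Q,\W)$, then
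$$\int_{Q'}\mathcal M_\loc F(v)\dif x\le C\big(\|v\|_{L^s(Q)}+\|\A v\|_{W^{-l}L^s\log^sL(Q)}\big)^s.$$
\end{thm}

\begin{proof}
By homogeneity we may assume that the two norms add up to $1$, so that $\A v=\Div g$ with $\int_Q\Phi(|g|)\dif x\le C$. Take $\phi\in C_c^\infty(Q)$ equal to $1$ on $Q'+Q_0$ and set
$$w\equiv\Pi(\phi v)=Sg+Kv,\qquad h\equiv\phi v-w,$$
extending all functions by zero outside $Q$. Then $\A h=0$ in $Q$ and $\|h\|_s\le C$. Also $\int_Q\Phi(|w|)\dif x\le C$, by Lemma~\ref{lem:zyg} and because $Kv$ is bounded in $W^{1,s}(Q)\subset L^{s+\varepsilon}(Q)$ for some $\varepsilon>0$.

Put $a\equiv|w|$, $b\equiv|v|+|w|$ and $f\equiv ab^{s-1}$. On $Q'+Q_0$ we have $v=h+w$, and so $|F(v)-F(h)|\le Cf$. By Proposition~\ref{prop:free},
\begin{equation}\label{eq:pointwise}
\mathcal M_\loc F(v)\le C\,M(|h|^q)^{s/q}+C\,Mf\qquad\text{on }Q'.
\end{equation}
Now $\log(e+f)\le s\log(e+b)$, while concavity of the logarithm gives $a\log(e+b)\le a\log(e+a)+b$. Thus
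$$f\log(e+f)\le s\,b^{s-1}\big(a\log(e+a)+b\big)\le C\big(\Phi(a)+b^s\big),$$
and the last function has integral at most $C$. Since $s/q>1$, the two inequalities in \eqref{eq:max} bound the integrals over $Q'$ of the two terms in \eqref{eq:pointwise}.
\end{proof}

\section{Theorem \ref{thm:main}: conclusion of the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a cube $Q$ and let $u_j\equiv v_j-v$. In all cases $u_j\weakto0$ in $L^s(Q)$ and $\A u_j\to0$ in $W^{-l,1}(Q)$. In coordinates on $\V$, Taylor's formula at $u_j$ reads
$$F(v_j)-F(v)=F(u_j)+R_j,\qquad R_j\equiv\sum_{0<|\sigma|<s}\frac{v^\sigma}{\sigma!}\,(\partial^\sigma F)(u_j).$$
For $0<|\sigma|<s$ the sequence $(\partial^\sigma F)(u_j)$ is bounded in $L^{s/(s-|\sigma|)}(Q)$, hence equi-integrable. By Lemma~\ref{lem:poly} and Theorem~\ref{thm:null}\ref{it:nullL}, it tends weakly to zero in $L^1(Q)$, and therefore in $L^{s/(s-|\sigma|)}(Q)$. Since $v^\sigma$ belongs to the dual space $L^{s/|\sigma|}(Q)$, we have $R_j\weakto0$ in $L^1(Q)$. In particular, $(R_j)_j$ is equi-integrable.

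Part \ref{it:M} now follows from Theorem~\ref{thm:null}\ref{it:nullM} with $G=F$.

For \ref{it:L}, note that if $\alpha>0$ then the bound on $\int_Q|v_j|^s\log^\alpha(e+|v_j|)\dif x$ makes $|v_j|^s$, and with it $F(v_j)$, equi-integrable on $Q$. Whenever $F(v_j)$ is equi-integrable, so is $F(u_j)=F(v_j)-F(v)-R_j$, and Theorem~\ref{thm:null}\ref{it:nullL} with $G=F$ applies.

For \ref{it:H}, let $Q'$ be any cube and choose $Q\Supset Q'+Q_0$. If $Y_\loc\subseteq L^s\log^sL_\loc$, then $\A v_j$ is bounded in $W^{-l}L^s\log^sL(Q)$, and Theorem~\ref{thm:hardy} bounds $\mathcal M_\loc F(v_j)$ in $L^1(Q')$. If $\alpha\ge1$, then $F(v_j)$ is bounded in $L\log L(Q)$. Since $\mathcal M_\loc F(v_j)\le CM(\one_QF(v_j))$ on $Q'$, the same bound follows from \eqref{eq:max}.
\end{proof}

\end{document}
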